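\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Calabi--Yau threefolds with boundary, by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we give a short proof, without Nash--Moser theory, of the deformation theorem of Donaldson and Lehmann \cite{DL}. Throughout, $Z$ is a compact connected $6$-manifold with non-empty boundary $M$, all data are smooth up to the boundary, and $|_M$ denotes the pull-back of forms to $M$.

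A Calabi--Yau structure on $Z$ is a complex structure together with a nowhere vanishing holomorphic $3$-form $\Phi$. As Hitchin observed \cite{Hitchin}, it is determined by $\Psi=\Re\Phi$. One has $\Phi=\Psi+iP(\Psi)$ for a pointwise map $P$, and the structure equations are $d\Psi=dP(\Psi)=0$. Let $\cC$ be the space of closed real $3$-forms on $Z$ and put
\[
\cE=\{d\alpha:\alpha\in\Omega^2(Z),\ \alpha|_M=0\}\subset\cC .
\]
The \emph{enhanced boundary value} of $\Psi$ is its class in $\cC/\cE$. It is preserved by the group $\cG$ of diffeomorphisms which fix $M$ pointwise and are isotopic to the identity relative to $M$.

Fix a Calabi--Yau structure $\Phi_0$ with real part $\Psi_0$, and let $J$ be the derivative of $P$ at $\Psi_0$. The structure is \emph{rigid} if every $\rho\in\cE$ with $dJ\rho=0$ is a Lie derivative $\mathcal{L}_v\Psi_0$ along a vector field $v$ which vanishes on $M$. This is the condition $\mathcal{K}_{\Psi_0}=0$ of \cite{DL}. We use the $C^\infty$ topology, and the quotient topology on $\cC/\cE$.

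\begin{thm}[Donaldson--Lehmann]\label{main}
Suppose that $\Psi_0$ is rigid and that $M$ is strongly pseudoconvex.
\begin{enumerate}
\item[(i)] Given a neighbourhood of $\Psi_0$, every enhanced boundary value sufficiently near that of $\Psi_0$ is attained by a Calabi--Yau structure in this neighbourhood.
\item[(ii)] Given a neighbourhood of the identity in $\cG$, any two Calabi--Yau structures sufficiently near $\Psi_0$ which have the same enhanced boundary value differ by an element of this neighbourhood.
\end{enumerate}
\end{thm}

The linearised problem is only subelliptic. For that reason the proof in \cite{DL} uses Zehnder's form of the Nash--Moser theorem. This calls for tame approximate inverses at all nearby structures, integrable or not, which are built from Hamilton's theory of non-coercive boundary value problems \cite{Hamilton} and the tame estimates of \cite{DL5}.

Our point is that the derivatives which the linear theory loses never occur in the nonlinear terms. Prescribing the CR structure of $M$ is a boundary condition of Dirichlet type on the Beltrami differential $\mu$. Under this condition Kohn's basic estimate controls all derivatives of $\mu$ of type $(1,0)$, and these are the only derivatives in the quadratic term of the integrability equation $\dbar\mu=\frac12[\mu,\mu]$. Similarly, once the contact structure is fixed, the equation on $M$ contains only derivatives along the contact planes, and these too are controlled. So the problem can be solved by a convergent power series, using linear theory at the single point $\Psi_0$.

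Section \ref{sec-background} collects the geometry and the classical analysis that we need, and proves the two estimates just described. Section \ref{sec-gauge} fixes the gauge. Section \ref{sec-linear} solves the linearised problem, and Section \ref{sec-proof} proves Theorem \ref{main}. We assume no result of \cite{DL} or \cite{DL5}, but we borrow from both. The Dirichlet gauge, the solution of the linear equation in two steps and the use of its symmetry come from \cite{DL}, and the inequality \eqref{basic-M} comes from \cite{DL5}. The power series method is that of Kodaira, Nirenberg and Spencer \cite{KNS}, as applied to Calabi--Yau manifolds by Tian, Todorov and Goto \cite{Tian,Todorov,Goto}. The device of fixing the contact structure and using norms with one extra horizontal derivative is Akahori's \cite{Akahori}. Section \ref{sec-CR} says more about related work.

\section{Background}\label{sec-background}

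\subsection{Complex geometry}

Types of forms refer to $\Phi_0$ unless we say otherwise. We fix a Hermitian metric and write $\dbar^*$ for the formal adjoint of $\dbar$. The notation $u\diamond v$ stands for a fixed bilinear bundle map applied to $u$ and $v$.

Put $F=\Lambda^{3,0}\oplus\Lambda^{2,1}$, and write $w''$ for the component of a complex $3$-form $w$ in $\bar F=\Lambda^{1,2}\oplus\Lambda^{0,3}$. The map $J$ is $-i$ on $F$ and $i$ on $\bar F$. Thus $\rho+iJ\rho$ is the unique element of $F$ with real part $\rho$. Since $F\wedge F=0$, we have $J\rho\wedge\tau=-\rho\wedge J\tau$.

A map $\mu:T^{0,1}\to T^{1,0}$ defines a derivation $\iota_\mu$ of the exterior algebra, which sends $\eta\in\Lambda^{1,0}$ to $\eta\circ\mu$ and kills $\Lambda^{0,1}$. We identify $\mu$ with the $(2,1)$-form $\iota_\mu\Phi_0$. The decomposable complex $3$-forms near $\Phi_0$ are the forms
\[
\Phi=h\exp(\iota_\mu)\Phi_0
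\]
with $h$ near $1$ and $\mu$ near $0$. At each point they make up a manifold whose tangent space at $\Phi_0$ is $F$. They are therefore parametrised by their real parts, and this parametrisation is $\Psi\mapsto\Psi+iP(\Psi)$. Such a $\Phi$ has type $(3,0)$ for the almost complex structure $I_\Phi$ whose $(0,1)$-vectors are $V-\mu V$, $V\in T^{0,1}$. It is a Calabi--Yau structure exactly when it is closed.

In terms of $w=\Phi-\Phi_0$, the formula for $\Phi$ is equivalent to
\begin{equation}\label{quad-w}
w-w^{3,0}-\mu=\iota_\mu\big(w^{3,0}+\tfrac12w^{2,1}+\tfrac13w^{1,2}\big).
\end{equation}
Write $\nabla'$ for the covariant derivatives along vectors of type $(1,0)$.

\begin{lemma}\label{lemma-MC}
If $\Phi$ is decomposable and near $\Phi_0$, then $d\Phi$ has no $(1,3)$-component with respect to $I_\Phi$. Moreover, up to a term which depends linearly and algebraically on $d\Phi$,
\begin{equation}\label{quad-mu}
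\dbar\mu=\mu\diamond\nabla'\mu+\mu\diamond\mu .
\end{equation}
\end{lemma}

\begin{proof}
The first statement holds for any $(3,0)$-form on an almost complex manifold. For the second it is enough to work in the interior, in holomorphic coordinates with $\Phi_0=dz^1\wedge dz^2\wedge dz^3$. Then $\Phi=h\,e^1\wedge e^2\wedge e^3$, where $e^a=dz^a+\mu^a_b\,d\bar z^b$. Differentiating $e^a\wedge\Phi=0$ gives $de^a\wedge\Phi=e^a\wedge d\Phi$. The vectors $W_b=\partial_{\bar b}-\mu^k_b\partial_k$ annihilate $\Phi$, so $de^a(W_b,W_c)=W_b\mu^a_c-W_c\mu^a_b$ is a linear function of $d\Phi$. Modulo this function,
\[
\partial_{\bar b}\mu^a_c-\partial_{\bar c}\mu^a_b=\mu^k_b\,\partial_k\mu^a_c-\mu^k_c\,\partial_k\mu^a_b .
\]
Passing to covariant derivatives adds a term $\mu\diamond\mu$.
\end{proof}

We record two standard facts. First, $\dbar^*\dbar$ on $(p,0)$-forms has the symbol of a Laplacian, and a holomorphic form which vanishes along $M$ is zero by unique continuation. So the Dirichlet problem for $\dbar^*\dbar$ is uniquely solvable, with the usual Sobolev and Schauder estimates. We write $\Omega^{2,0}_0$ for the $(2,0)$-forms which vanish at every point of $M$. These are the forms $\xi=v\lrcorner\Phi_0$ with $v$ vanishing on $M$, and $\mathcal{L}_v\Phi_0=d\xi$.

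Second, by Stokes' theorem and Poincar\'e--Lefschetz duality,
\begin{equation}\label{duality}
\cE=\Big\{\tau\in\Omega^3(Z):\int_Z\kappa\wedge\tau=0\ \text{ for all }\kappa\in\cC\Big\}.
\end{equation}
In particular $\cE$ is a closed subspace of $\cC$.

\subsection{Geometry on the boundary}

Let $H\subset TM$ be the bundle of complex tangent planes. By strong pseudoconvexity $H=\ker\theta$ for a contact form $\theta$ such that $\omega=d\theta|_H$ is a positive $(1,1)$-form. This gives a metric on $H$. We regard forms on $H$ as forms on $M$ which annihilate the Reeb field, and write $d_H$ for the part of $d$ along $H$. For such a form $s$,
\begin{equation}\label{d-theta}
d(\theta\wedge s)=\omega\wedge s-\theta\wedge d_Hs .
\end{equation}
The bundle $\Lambda^-$ of anti-self-dual forms on $H$ consists of the real $(1,1)$-forms $\gamma$ with $\omega\wedge\gamma=0$. We have $\Phi_0|_M=\theta\wedge\sigma_0$, where $\sigma_0$ spans $\Lambda^{2,0}_H$.

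A real $3$-form $\psi$ on $M$ near $\psi_0=\Psi_0|_M$ determines a hyperplane field. Indeed, the skew form $(\eta,\eta')\mapsto\eta\wedge\eta'\wedge\psi$ on $T^*M$ has rank $4$ for $\psi_0$, hence also for $\psi$. So the $1$-forms $\eta$ with $\eta\wedge\psi=0$ are the multiples of a form $\theta_\psi$, which we can take to depend smoothly on $\psi$, with $\theta_{\psi_0}=\theta$.

\begin{lemma}\label{lemma-bdry}
Let $\Phi$ be decomposable and near $\Phi_0$, with $\theta\wedge\Re\Phi|_M=0$. Then $\Phi|_M=\theta\wedge(\sigma_0+s)$ for a complex $2$-form $s$ on $H$, and the restriction $\nu$ of $\mu$ to $H^{0,1}$ takes values in $H^{1,0}$. Identifying $\nu$ with $\iota_\nu\sigma_0$, we have
\begin{equation}\label{quad-s}
s-s^{2,0}-\nu=\iota_\nu\big(s^{2,0}+\tfrac12s^{1,1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ker\theta'\subset TM$ be the complex tangent plane for $I_\Phi$. The form $\Phi$ vanishes on it, so $\theta'\wedge\Phi|_M=0$. Taking real parts shows that $\theta'$ is a multiple of $\theta$. Thus $H$ is invariant under both complex structures and $\Phi|_M=\theta\wedge(\sigma_0+s)$. The vectors $V-\mu V$ which lie in $H\otimes\bC$ form a $2$-plane, and for them $V\in H^{0,1}$ and $\mu V\in H^{1,0}$. They annihilate $\sigma_0+s$, which is therefore a multiple of $\exp(\iota_\nu)\sigma_0$. This is \eqref{quad-s}.
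\end{proof}

\subsection{Review of subelliptic theory}

We write $\|\cdot\|_m$ and $|\cdot|_m$ for the $L^2$ Sobolev norms of order $m$ on $Z$ and on $M$, and $\nabla_H$ for the covariant derivatives along $H$. Let $r$ be the distance to $M$. A form $y$ has \emph{no normal part} if along $M$ it is orthogonal to all forms $\dbar r\wedge y'$. We use four classical results. For (A) and (B) see \cite[Chapters II, III]{FK}, for (C) see \cite[Section 5.4]{FK}, and for (D) see \cite{KN}. All forms in these statements are smooth.

\begin{enumerate}
\item[(A)] If $y$ has type $(p,q)$, $q\ge1$, and no normal part, then
\[
\|\nabla''y\|_0+\|y\|_{1/2}\le C(\|\dbar y\|_0+\|\dbar^*y\|_0+\|y\|_0),
\]
where $\nabla''$ denotes the derivatives of type $(0,1)$.
\item[(B)] For $q\geq1$ there are a finite dimensional space $\cH^{p,q}\subset\Omega^{p,q}$ and a symmetric operator $N$ on $\Omega^{p,q}$ with the following properties. Put $K=\dbar^*N$. Then $Nx$ and $Kx$ have no normal part, and $\dbar Kx=x$ whenever $\dbar x=0$ and $x\perp\cH^{p,q}$.
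\item[(C)] On the contact manifold $M$ we have $|u|_{1/2}\le C(|\nabla_Hu|_0+|u|_0)$.
\item[(D)] If a first order operator $A$ on $M$ satisfies $|u|_{1/2}\le C(|Au|_0+|u|_0)$, then $\ker A$ is finite dimensional and every section orthogonal to it is $A^*Au$ for a smooth $u$.
\end{enumerate}

\subsection{Two estimates}

To obtain smooth solutions we need the leading constants in our estimates to be independent of $m$. From now on $C$ denotes a constant independent of $m$, while $C_m$ may depend on $m$.

Choose vector fields $V_1,\dots,V_p$ which generate the module of vector fields on $Z$ tangent to $M$. Let $V_0$ be $\delta\partial_r$ times a cut-off function equal to $1$ near $M$, with $\delta>0$ to be fixed below. Put $D_i=\nabla_{V_i}$ and, with $D_I=D_{i_1}\cdots D_{i_k}$, take
\[
\|u\|_m=\max_{|I|\le m}\|D_Iu\|_0 .
\]
Define $|u|_m$ in the same way on $M$, without $V_0$. We think of $\nabla'u$ and $\nabla_Hu$ as the lists of derivatives along finitely many fixed vector fields spanning $T^{1,0}$ and $H$, and we set
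\[
\|u\|'_m=\|u\|_m+\|\nabla'u\|_m,\qquad |u|'_m=|u|_m+|\nabla_Hu|_m .
\]
For a fixed bundle map $a$ and $m\ge10$ we have
\begin{equation}\label{product}
\begin{aligned}
\|au\|_m&\le C\|u\|_m+C_m\|u\|_0,\\
\|u\diamond v\|_m&\le C(\|u\|_4\|v\|_m+\|u\|_m\|v\|_4)+C_m\|u\|_{m-1}\|v\|_{m-1},
\end{aligned}
\end{equation}
and the same holds on $M$ and for the primed norms. Indeed, in the Leibniz rule the terms with all $m$ derivatives on $u$ or on $v$ have coefficients independent of $m$. The other terms are handled by interpolation and the embedding $L^2_4\subset C^0$.

\begin{lemma}\label{lemma-Z}
Let $\mu$ be a $(2,1)$-form and $\nu$ its restriction to $H^{0,1}$ along $M$. Put $A=\dbar+\dbar^*$. For $m\ge10$,
\[
\|\mu\|'_m\le C\|A\mu\|_m+C_m(|\nu|_{m+1}+\|\mu\|_0).
\]
\end{lemma}

\begin{proof}
Subtracting an extension of $\nu$ whose $L^2_{m+1}$ norm is at most $C_m|\nu|_{m+1}$, we may assume $\nu=0$. This says that $\dbar r\wedge\mu=0$ along $M$, that is, the $(1,2)$-form $y=\overline{*\mu}$ has no normal part. Passing from $y$ to $\mu$ exchanges $\dbar$ with $\pm\dbar^*$, and $\nabla''$ with $\nabla'$. So (A) becomes
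\begin{equation}\label{basic-Z}
\|\nabla'\mu\|_0+\|\mu\|_{1/2}\le C(\|A\mu\|_0+\|\mu\|_0).
\end{equation}
Call $I$ tangential if it does not contain $0$. We choose the connection so that tangential derivatives preserve the condition $\nu=0$. Applying \eqref{basic-Z} to $D_I\mu$ and commuting, we get for tangential $I$ with $|I|\le m$
\begin{equation}\label{tangential}
\|D_I\nabla'\mu\|_0+\|D_I\mu\|_{1/2}\le C\|A\mu\|_m+C_m\|\mu\|_m .
\end{equation}

The symbol of $A$ is injective, so $D_0=\delta(a'A+\sum_{i\ge1}a_iD_i+a'')$ for bundle maps independent of $\delta$. If $I$ contains $0$ we move $D_0$ to the right. For any $(2,1)$-form $u$ this gives
\[
\|D_Iu\|_0\le\delta C_*(\|Au\|_{m-1}+\|u\|_m)+C_m\|u\|_{m-1},
\]
with $C_*$ independent of $m$ and $\delta$. We fix $\delta$ so that $\delta C_*\le\frac12$. Then
\begin{equation}\label{normal}
\|u\|_m\le\|Au\|_{m-1}+2\max_{I\ \mathrm{tangential},\ |I|\le m}\|D_Iu\|_0+C_m\|u\|_{m-1}.
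\end{equation}
Apply this to the entries of $\nabla'\mu$. Since $[A,\nabla']$ has order one, \eqref{tangential} gives
\[
\|\mu\|'_m\le C\|A\mu\|_m+C_m\|\mu\|_m .
\]

It remains to lower the last term. By \eqref{tangential}, \eqref{normal} and Rellich's lemma, a sequence with $\nu=0$ which is bounded in the norm $\|A\mu\|_m+\|\mu\|_m$ has a subsequence converging in $L^2_m$. By the usual contradiction argument,
\[
\|\mu\|_m\le\epsilon(\|A\mu\|_m+\|\mu\|_m)+C_{m,\epsilon}\|\mu\|_0
\]
for every $\epsilon>0$. We take $\epsilon$ small, depending on $m$.
\end{proof}

\begin{lemma}\label{lemma-M}
Sections $\gamma$ of $\Lambda^-\otimes\bC$ satisfy
\begin{equation}\label{basic-M}
|\nabla_H\gamma|_0+|\gamma|_{1/2}\le C(|d_H\gamma|_0+|\gamma|_0),
\end{equation}
and $|\gamma|'_m\le C|d_H\gamma|_m+C_m|\gamma|_0$ for $m\ge10$.
\end{lemma}

\begin{proof}
For \eqref{basic-M} we may assume that $\gamma$ is real and supported where $H$ has an orthonormal coframe with $\omega=e^{12}+e^{34}$. Write $\gamma=\sum g_a\varpi_a$ in the basis $e^{12}-e^{34}$, $e^{13}+e^{24}$, $e^{14}-e^{23}$ of $\Lambda^-$. Up to terms of order zero, $d_H\gamma=\sum d_Hg_a\wedge\varpi_a$. For $1$-forms $\eta,\eta'$ on $H$ and distinct $a,b,c$ we have, pointwise,
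\[
\langle\eta\wedge\varpi_a,\eta\wedge\varpi_a\rangle=\langle\eta,\eta\rangle,\qquad
\langle\eta\wedge\varpi_a,\eta'\wedge\varpi_b\rangle\,e^{1234}=\pm\eta\wedge\eta'\wedge\varpi_c .
\]
So $|\sum d_Hg_a\wedge\varpi_a|_0^2$ is $\sum|d_Hg_a|_0^2$ plus multiples of the integrals
\[
\int_M\theta\wedge dg_a\wedge dg_b\wedge\varpi_c=\pm\int_M g_a\,dg_b\wedge\theta\wedge d_H\varpi_c .
\]
Here we used Stokes' theorem, \eqref{d-theta} and $\omega\wedge\varpi_c=0$. The right-hand side involves only derivatives along $H$, so it is at most $C|\gamma|_0(|\nabla_H\gamma|_0+|\gamma|_0)$ and can be absorbed. With (C) this proves \eqref{basic-M}. The second estimate follows from \eqref{basic-M} just as Lemma \ref{lemma-Z} followed from \eqref{basic-Z}, with every $I$ now tangential.
\end{proof}

\section{Gauge fixing}\label{sec-gauge}

We normalise the contact structure on the boundary and the Beltrami differential in the interior.

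\begin{lemma}\label{lemma-Gray}
For each $3$-form $\psi$ on $M$ near $\psi_0$ there is a diffeomorphism $f$ of $Z$ with $\theta\wedge f^*\psi=0$, and $f$ tends to the identity as $\psi\to\psi_0$.
\end{lemma}

\begin{proof}
The forms $\theta+t(\theta_\psi-\theta)$, $0\le t\le1$, are contact forms. Gray's stability theorem \cite{Gray} gives a time-dependent vector field on $M$ whose flow carries $H$ to $\ker\theta_\psi$. The field is an algebraic function of $\theta_\psi$ and $d\theta_\psi$, and it vanishes when $\psi=\psi_0$. Extend it over a collar and take the flow.
\end{proof}

\begin{lemma}\label{lemma-Coulomb}
For each decomposable $\Phi$ near $\Phi_0$ there is $g\in\cG$ such that $g^*\Phi$ has $\dbar^*\mu=0$, and $g$ tends to the identity as $\Phi\to\Phi_0$.
\end{lemma}

\begin{proof}
For any complex $3$-form $\Phi$ near $\Phi_0$ put $\mu(\Phi)=\Phi^{2,1}/h$, where $\Phi^{3,0}=h\Phi_0$. Extend $Z$ and its metric slightly beyond $M$, and extend forms by a continuous linear extension operator. If $v$ is a $C^1$-small vector field which vanishes on $M$, then $\exp(tv)$ is an isotopy of $Z$ relative to $M$. The map
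\[
(v,\Phi)\mapsto\dbar^*\mu\big((\exp v)^*\Phi\big)
\]
is of class $C^1$ from $C^{k+2,\alpha}\times C^{k+4}$ to $C^{k,\alpha}$. Its derivative in $v$ at $(0,\Phi_0)$ is the Dirichlet operator $v\mapsto\dbar^*\dbar(v\lrcorner\Phi_0)$, which is invertible. The implicit function theorem with $k=0$ gives a small zero $v$. It solves the Dirichlet problem for a strongly elliptic quasilinear system with smooth coefficients, so it is smooth. The same theorem for larger $k$, with local uniqueness, shows that $v\to0$ in $C^\infty$ as $\Phi\to\Phi_0$.
\end{proof}

\section{The linearised problem}\label{sec-linear}

From now on $\Psi_0$ is rigid. Our goal in this section is the following statement. It concerns smooth forms only and involves no estimate.

\begin{proposition}\label{prop-linear}
Let $b\in\cC$ and $\beta\in\Omega^{2,0}$, and let $q$ be a section of $\bar F$ with $(dq)^{1,3}=0$. There is exactly one closed complex $3$-form $w$ with
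\[
\Re w-b\in\cE,\qquad w''=q,\qquad\dbar^*w^{2,1}=\beta .
\]
\end{proposition}

Let $\cW$ be the space of real $3$-forms $\kappa$ with $(d\kappa)^{1,3}=0$. This condition involves only $\kappa''$, and $(J\kappa)''=i\kappa''$. Hence $\cC+J\cE\subset\cW$. We shall show that equality holds, first up to finitely many conditions.

\begin{lemma}\label{lemma-finite}
There are finitely many smooth real $3$-forms $\tau_j$ such that every $\kappa\in\cW$ with $\int_Z\kappa\wedge\tau_j=0$ for all $j$ lies in $\cC+J\cE$.
\end{lemma}

\begin{proof}
We begin with an observation. Given smooth forms $a$ on $Z$ and $c$ along $M$, there is a smooth $a'$ such that
\begin{equation}\label{transpose}
(Kx,a)+\int_M\langle Kx,c\rangle=(x,a')\qquad\text{whenever }\dbar Kx=x .
\end{equation}
Indeed, $Kx$ has no normal part, so by Green's formula the boundary integral is $(\dbar Kx,e)-(Kx,\dbar^*e)$, where $e$ extends a suitable multiple of $\dbar r\wedge c$. Also $(Kx,a)=(x,N\dbar a)$ for every $a$, because $Nx$ has no normal part.

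We now impose three successive sets of conditions on $\kappa\in\cW$. Each set is finite and, given the earlier ones, consists of conditions of the form $\int_Z\kappa\wedge\tau=0$ with $\tau$ smooth.

First require $\kappa^{0,3}\perp\cH^{0,3}$. Then $\lambda=K\kappa^{0,3}$ has $\dbar\lambda=\kappa^{0,3}$, and $x=\kappa^{1,2}-\partial\lambda$ satisfies $\dbar x=(d\kappa)^{1,3}=0$. By integration by parts and \eqref{transpose}, the inner product of $x$ with a fixed smooth form equals that of $\kappa$ with another fixed smooth form.

Next require $x\perp\cH^{1,2}$. Then $\zeta=Kx$ has $\dbar\zeta=x$, so $\kappa''=d\lambda+\dbar\zeta$. With the real $(1,1)$-form $\chi=\Im\zeta$ we get
\[
\kappa=d(\lambda+\bar\lambda+\Re\zeta)+Jd\chi .
\]

Finally, let $\chi^-$ be the $\Lambda^-$-component of $\chi|_H$, and require it to be orthogonal to the kernel of $d_H$ on sections of $\Lambda^-$. This kernel is finite dimensional by \eqref{basic-M} and (D), and the conditions have the required form by \eqref{transpose}. By Stokes' theorem and \eqref{d-theta}, the adjoint of $d_H$ on $\Lambda^-$ sends $*\eta$ to $\pm(d\eta)^-$, for $\eta$ a $1$-form on $H$. So (D) gives a real $1$-form $\eta$ on $M$ with $(d\eta)^-=\chi^-$.

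For a function $u$ we have $d(u\theta)|_H=u\omega$. After adding a suitable $u\theta$ to $\eta$, the restriction of $\chi-d\eta$ to $H$ therefore has no $(1,1)$-part. Thus $\chi|_M-d\eta=\Re(\theta\wedge\xi_1+\xi_2)$, with $\xi_1$ and $\xi_2$ of types $(1,0)$ and $(2,0)$ on $H$. Since $\theta$ is the pull-back of a $(1,0)$-form, this equals $\Re\xi|_M$ for some $\xi\in\Omega^{2,0}(Z)$. Extend $\eta$ over $Z$ and put $\alpha=\chi-d\eta-\Re\xi$. Then $\alpha|_M=0$. As $d\xi$ lies in $F$, we have $Jd\alpha=Jd\chi-d\Im\xi$. Hence $\kappa-Jd\alpha$ is closed.
\end{proof}

\begin{lemma}\label{lemma-onto}
We have $\cW=\cC+J\cE$.
\end{lemma}

\begin{proof}
Take a linear functional on $\cW$ which vanishes on $\cC+J\cE$. By Lemma \ref{lemma-finite} it is $\kappa\mapsto\int_Z\kappa\wedge\tau$ for a linear combination $\tau$ of the $\tau_j$. It vanishes on $\cC$, so $\tau\in\cE$ by \eqref{duality}. It vanishes on $J\cE$, and $J\rho\wedge\tau=-\rho\wedge J\tau$, so $dJ\tau=0$. By rigidity $\tau=\Re d\xi$ with $\xi\in\Omega^{2,0}_0$. But then $\int_Z\kappa\wedge\tau=\Re\int_Zd\kappa\wedge\xi=0$ for all $\kappa\in\cW$.
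\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-linear}]
Let $w_0$ be the complex form with $\Re w_0=b$ and $w_0''=q$. Then $i\,d\Im w_0=dw_0$ has no $(1,3)$-part, so $\Im w_0\in\cW$. By Lemma \ref{lemma-onto} there is $\rho\in\cE$ such that $w=w_0+\rho+iJ\rho$ is closed. It satisfies the first two conditions. Adding $d\xi$ with $\xi\in\Omega^{2,0}_0$ preserves these and changes $\dbar^*w^{2,1}$ by $\dbar^*\dbar\xi$, so we can arrange the third.

If the data vanish, then $w=\rho+iJ\rho$ with $\rho\in\cE$ and $dJ\rho=0$. By rigidity $w=d\xi$ with $\xi\in\Omega^{2,0}_0$. Then $\dbar^*\dbar\xi=0$, so $\xi=0$.
\end{proof}

The proposition says that $w\mapsto([\Re w],w'',\dbar^*w^{2,1})$ is a continuous bijection between Fr\'echet spaces. By the open mapping theorem there is an integer $l$ such that
\begin{equation}\label{low}
\|w\|_1\le C(\|b\|_l+\|q\|_l+\|\beta\|_l).
\end{equation}
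We fix $m_0=\max(l+1,10)$.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{The quadratic system}

Let $\cU$ be the vector space of pairs $U=(w,\mu)$, consisting of a complex $3$-form and a $(2,1)$-form, such that
\[
dw=0,\qquad\dbar^*\mu=0,\qquad\theta\wedge w|_M=0,\qquad\mu(H^{0,1})\subset H^{1,0}.
\]
Write $w|_M=\theta\wedge s$ and $\nu=\mu|_{H^{0,1}}$, and define
\[
RU=(R_1U,R_2U,R_3U)=(s-s^{2,0}-\nu,\ \dbar\mu,\ w-w^{3,0}-\mu).
\]
Equations \eqref{quad-s}, \eqref{quad-mu} and \eqref{quad-w} take the form
\begin{equation}\label{system}
RU=B(U,U),\qquad B(U,U)=(\nu\diamond s,\ \mu\diamond\nabla'\mu+\mu\diamond\mu,\ \mu\diamond w),
\end{equation}
with $B$ bilinear. On the domain and the target of $R$ we use the norms
\begin{align*}
[U]_m&=|s|'_{m+1}+|\nu|'_{m+1}+\|\mu\|'_m+\|w\|_m,\\
[(y_1,y_2,y_3)]_m&=|y_1|'_{m+1}+\|y_2\|_m+\|y_3\|_m .
\end{align*}
By \eqref{product}, $[B(U,\tilde U)]_m\le C_m[U]_m[\tilde U]_m$ for $m\geq 10$. The next proposition shows that no derivatives are lost in inverting $R$.

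\begin{proposition}\label{prop-key}
Let $U\in\cU$ and $b\in\cC$, with $\Re w-b\in\cE$. For $m\ge m_0$ we have
\begin{align}
|s|'_m+|\nu|'_m&\le C|R_1U|'_m+C_m(\|b\|_{m+2}+|s|_0+|\nu|_0),\label{est-s}\\
\|\mu\|'_m&\le C\|R_2U\|_m+C_m(|\nu|_{m+1}+\|\mu\|_0),\label{est-mu}\\
[U]_m&\le C_m(\|b\|_{m+3}+[RU]_m).\label{est-all}
\end{align}
\end{proposition}

\begin{proof}
We have $\theta\wedge\Re s=b|_M$, so $|\Re s|'_m\le C_m\|b\|_{m+2}$. Hence the components
\[
s^{0,2}=(R_1U)^{0,2},\qquad s^{2,0}=2(\Re s)^{2,0}-\overline{s^{0,2}}
\]
obey the bound in \eqref{est-s}. Since $w$ is closed, \eqref{d-theta} gives $\omega\wedge s=0$ and $d_Hs=0$. So $s^{1,1}$ is a section of $\Lambda^-\otimes\bC$ with $d_Hs^{1,1}=-d_H(s^{2,0}+s^{0,2})$, and Lemma \ref{lemma-M} bounds it. Finally $\nu=s^{1,1}-(R_1U)^{1,1}$. This proves \eqref{est-s}, and \eqref{est-mu} is Lemma \ref{lemma-Z}.

Put $y=w-w^{3,0}=\mu+R_3U$. Then $\dbar w^{3,0}=-\partial y^{2,1}$, and the values of $w^{3,0}$ along $M$ are determined by $w^{3,0}|_M=\theta\wedge s-y|_M$. The Dirichlet estimate for $\dbar^*\dbar$ gives
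\begin{equation}\label{est-w}
\|w\|_m\le C_m(\|\mu\|_m+\|R_3U\|_m+|s|_m).
\end{equation}
Now $w''=(R_3U)''$ and $\dbar^*w^{2,1}=\dbar^*(R_3U)^{2,1}$. So \eqref{low} bounds $\|w\|_1$ by the right-hand side of \eqref{est-all}. The same bound follows for $\|\mu\|_1$, and for $|s|_0$ and $|\nu|_0$ by taking traces. We obtain \eqref{est-all} by applying in turn \eqref{est-s} at order $m+1$, \eqref{est-mu} and \eqref{est-w}.
\end{proof}

\subsection{Existence}

Let $b\in\cC$ be small. We seek a Calabi--Yau structure in $\Psi_0+b+\cE$ which tends to $\Psi_0$ as $b\to0$. All diffeomorphisms of $Z$ preserve $\cE$. So by Lemma \ref{lemma-Gray} we may replace $\Psi_0+b$ by a pull-back and assume that $\theta\wedge b|_M=0$.

\medskip\noindent\textbf{The formal solution.}
We construct $\rho_1,\rho_2,\ldots\in\cE$ such that, for each $n\geq0$, the decomposable form $\Phi^n_t$ with real part
\[
\Psi_0+tb+t\rho_1+\dots+t^n\rho_n\qquad(t\text{ small})
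\]
satisfies $d\Phi_t^n=O(t^{n+1})$ and $\dbar^*\mu(\Phi^n_t)=O(t^{n+1})$. For $n=0$ there is nothing to prove.

Given $\Phi^n_t$, let $y$ and $z$ be the coefficients of $t^{n+1}$ in $\Phi^n_t$ and $\mu(\Phi^n_t)$. The form $\Re y$ is $b$ or $0$, so it is closed. The leading term of $d\Phi^n_t$ is $t^{n+1}dy$, so $(dy)^{1,3}=0$ by Lemma \ref{lemma-MC}. Proposition \ref{prop-linear} gives a closed form $w$ with
\[
\Re(w-y)\in\cE,\qquad w''=y'',\qquad\dbar^*w^{2,1}=\dbar^*(y^{2,1}-z).
\]
Put $\rho_{n+1}=\Re(w-y)$. As $w-y$ lies in $F$, it equals $\rho_{n+1}+iJ\rho_{n+1}$. So adding $t^{n+1}\rho_{n+1}$ to the real part changes $y$ to $w$ and $z$ to $z+(w-y)^{2,1}$, and leaves the lower coefficients alone. This completes the induction.

Let $w_k$ and $\mu_k$ be the coefficients of $t^k$ in $\Phi^n_t$ and $\mu(\Phi^n_t)$, for any $n\ge k\geq1$. Lemma \ref{lemma-bdry} applies to $\Phi^n_t$. Together with \eqref{quad-w} and Lemma \ref{lemma-MC}, it shows that $U_k=(w_k,\mu_k)$ lies in $\cU$ and that
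\begin{equation}\label{recursion}
RU_k=\sum_{i+j=k}B(U_i,U_j).
\end{equation}
Also $\Re w_1-b\in\cE$, and $\Re w_k\in\cE$ for $k\ge2$.

\medskip\noindent\textbf{Convergence.}
Fix $m\ge m_0$ and put $S_n=\sum_{k\le n}[U_k]_m$. By \eqref{est-all} and \eqref{recursion},
\[
S_n\le C_m(\|b\|_{m+3}+S_{n-1}^2).
\]
By induction on $n$,
\begin{equation}\label{sum}
\sum_{k\geq 1}[U_k]_m\le2C_m\|b\|_{m+3}\qquad\text{if}\quad4C_m^2\|b\|_{m+3}\le1 .
\end{equation}
Take $m=m_0$. For small $b$ the series $\sum U_k$ converges to a solution $(w,\mu)$ of \eqref{system} in $L^2_{m_0}$. By \eqref{quad-w}, the closed form $\Phi=\Phi_0+w$ is $h\exp(\iota_\mu)\Phi_0$ with $h$ near $1$.

\medskip\noindent\textbf{Smoothness.}
Let
\[
X_m=\sum_k(|s_k|'_m+|\nu_k|'_m),\qquad Y_m=\sum_k\|\mu_k\|'_m,
\]
and let $X^n_m$, $Y^n_m$ be the partial sums over $k\le n$. We know that $X_{m_0}$ and $Y_{m_0}$ are finite and small. For $m>m_0$, the estimates \eqref{est-s} and \eqref{est-mu}, with \eqref{recursion} and \eqref{product}, give
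\begin{align*}
X^n_m&\le CX_4\,X^n_m+C_m(X_{m-1}^2+\|b\|_{m+2}+X_0),\\
Y^n_m&\le CY_4\,Y^n_m+C_m(Y_{m-1}^2+X_{m+1}+Y_0).
\end{align*}
As $C$ is independent of $m$, a single smallness condition on $\|b\|_{m_0+3}$ makes $CX_4$ and $CY_4$ at most $\frac12$. By induction on $m$ every $X_m$ is finite, and then so is every $Y_m$. Thus $s$ and $\mu$ are smooth.

Since $\exp(\iota_\mu)\Phi_0$ and $\Phi|_M$ are smooth, so is the restriction of $h$ to $M$. The equation $d\Phi=0$ gives $\dbar_\mu h+ah=0$, where $\dbar_\mu$ is the Cauchy--Riemann operator of the smooth structure $I_\Phi$ and $a$ is a smooth $1$-form. Applying a formal adjoint of $\dbar_\mu$, we see that $h$ solves an elliptic Dirichlet problem with smooth coefficients and data. So $h$ is smooth.

Thus $\Phi$ is a Calabi--Yau structure, and $\Re\Phi-\Psi_0-b\in\cE$ by \eqref{duality}. The series does not depend on $m$, so \eqref{sum} for arbitrary $m$ shows that $\Phi\to\Phi_0$ in $C^\infty$ as $b\to0$. This proves part (i) of Theorem \ref{main}.

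\subsection{Uniqueness}

Let $\Phi$ and $\tilde\Phi$ be Calabi--Yau structures near $\Phi_0$ with the same enhanced boundary value. Their real parts pull back to the same form $\psi$ on $M$. Let $f$ be the diffeomorphism which Lemma \ref{lemma-Gray} assigns to $\psi$, and let $g,\tilde g\in\cG$ be given by Lemma \ref{lemma-Coulomb} for $f^*\Phi$ and $f^*\tilde\Phi$.

By Lemmas \ref{lemma-MC} and \ref{lemma-bdry}, the forms $g^*f^*\Phi$ and $\tilde g^*f^*\tilde\Phi$ define small solutions $U,\tilde U\in\cU$ of \eqref{system}. They still have the same enhanced boundary value, so $\Re(w-\tilde w)\in\cE$. We have
\[
R(U-\tilde U)=B(U-\tilde U,U)+B(\tilde U,U-\tilde U),
\]
and \eqref{est-all} with $b=0$ gives
\[
[U-\tilde U]_{m_0}\le C_{m_0}\big([U]_{m_0}+[\tilde U]_{m_0}\big)[U-\tilde U]_{m_0}.
\]
If $\Phi$ and $\tilde\Phi$ are near enough to $\Phi_0$, this forces $U=\tilde U$. Then $\tilde\Phi$ is the pull-back of $\Phi$ by $fg\tilde g^{-1}f^{-1}$. This diffeomorphism lies in $\cG$ and tends to the identity as $\Phi,\tilde\Phi\to\Phi_0$. The proof of Theorem \ref{main} is complete.\qed

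\section{Comparison with CR deformation theory}\label{sec-CR}

Akahori \cite{Akahori} replaced Nash--Moser theory by power series in the deformation theory of CR manifolds of dimension at least seven, and \cite{AGL} treats dimension five. Our handling of $s$ follows that line of work. For deformations of strongly pseudoconvex domains of complex dimension at least four, see \cite{Miyajima} and the papers of Akahori cited there.

Extending a deformation of the CR structure to the interior is the subject of Kiremidjian's theorem \cite{Kiremidjian}. Its proof uses the Nash--Moser theorem and assumes the vanishing of a cohomology group. Biquard \cite{Biquard} avoids Nash--Moser theory for certain hypersurfaces with a circle action. We need no cohomological assumption, because Proposition \ref{prop-linear} removes all obstructions.

The duality between the Neumann and Dirichlet conditions for $\dbar$, which gives \eqref{basic-Z}, goes back to Kohn and Rossi \cite{KR}. The remark that \eqref{basic-Z} controls exactly the derivatives appearing in \eqref{quad-mu} is what makes our argument short. We have not found it used elsewhere.

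\end{document}
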